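\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\by}{\bs{y}}
\newcommand{\bz}{\bs{z}}
\newcommand{\bn}{\bs{n}}
\newcommand{\bff}{\bs{f}}
\newcommand{\bg}{\bs{g}}
\newcommand{\bh}{\bs{h}}
\newcommand{\bphi}{\bs{\varphi}}
\newcommand{\bL}{\bs{L}}
\newcommand{\bW}{\bs{W}}
\newcommand{\bV}{\bs{V}}
\newcommand{\bX}{\bs{X}}
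\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\bs{K}_{\tau}}
\newcommand{\Ls}[1]{\bs{L}^{#1}_{\sigma,\tau}}
\newcommand{\Hd}{\bs{H}^{p'}_{0}(\mathrm{div},\Omega)}
\newcommand{\Tp}{\bs{T}^{p'}(\Omega)}

\title{The Stokes semi-group with Navier-type boundary conditions on $L^{p}$-spaces: a proof by scalar resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Stokes operator with Navier-type boundary conditions on a bounded $C^{2,1}$ domain of $\R^3$, possibly multiply connected. Al Baba, Amrouche and Escobedo proved that its strong, weak and very weak realizations, with or without flux conditions, generate bounded analytic semi-groups for every $1<p<\infty$. We give a short proof which needs no regularity theory for systems. An explicit combination of the scalar Dirichlet and Neumann resolvents satisfies the boundary conditions exactly, and the resolvent equation up to an error $O(|\lambda|^{-1/2})$. This gives existence, $W^{2,p}$ regularity and the resolvent estimate in one step. We then show that the weak and very weak realizations are equal to the strong one. We also recover the $L^p-L^q$ decay estimates and, by the same formula, maximal regularity.
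\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$ of class $C^{2,1}$ and outer unit normal $\bn$. We study the evolution Stokes problem
\begin{equation}\label{stokes}
\partial_t\bu-\Delta\bu+\nabla\pi=\bff,\quad \dv\bu=0\quad\text{in }\Omega\times(0,T),\qquad \bu(0)=\bu_0,
\end{equation}
for a velocity $\bu$ and a pressure $\pi$, with the Navier-type boundary conditions
\begin{equation}\label{nbc}
\bu\cdot\bn=0,\qquad\curl\bu\times\bn=\bs0\qquad\text{on }\Gamma.
\end{equation}
On a flat wall these describe slip without friction. They are also called Hodge or perfect slip conditions. The $L^p$ semi-group theory of this problem is developed by Al Baba, Amrouche and Escobedo in \cite{AAE}, and our purpose is to simplify the proof of their main theorem.

As in \cite{AAE}, fluxes are defined under the following hypothesis.

\medskip\noindent\textbf{Condition H.} Removing from $\Omega$ finitely many cuts $\Sigma_1,\dots,\Sigma_J$ leaves a simply connected, pseudo-$C^{1,1}$ open set $\Omega^\circ$ (see \cite{ABDG}). The cuts are connected open pieces of smooth surfaces, with disjoint closures and with $\partial\Sigma_j\subset\Gamma$.

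\subsection{Stokes problem with flux.}
The curl-free fields which are solenoidal and tangent to $\Gamma$ form a space $\K$ of stationary solutions. They are excluded by the flux conditions
\begin{equation}\label{flux}
\Phi_j(\bu):=\langle\bu\cdot\bn,1\rangle_{\Sigma_j}=0,\qquad1\le j\le J.
\end{equation}
Three Stokes operators $A_p$, $B_p$, $C_p$ are introduced in \cite{AAE}, for strong, weak and very weak solutions. Adding \eqref{flux} gives three more, $A'_p$, $B'_p$, $C'_p$. We recall the definitions in Sections \ref{operators} and \ref{secflux}.

\subsection{Analytic semigroups.}
The main result is the following \cite[Theorem 1.1]{AAE}.

\begin{theo}\label{main}
Let $1<p<\infty$.

\noindent(i) The operators $-A_p$, $-B_p$, $-C_p$ generate bounded analytic semi-groups on $\Ls p(\Omega)$, $[\Hd]'_{\sigma,\tau}$, $[\Tp]'_{\sigma,\tau}$ respectively.

\noindent(ii) The same holds for $-A'_p$, $-B'_p$, $-C'_p$ on $\bX_p$, $\bs Y_p$, $\bs Z_p$ respectively.
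\end{theo}

Our proof rests on two observations. For the first, let $R_D(\lambda)$ and $R_N(\lambda)$ be the resolvents of the scalar Dirichlet and Neumann Laplacians, applied to each Cartesian component. Extend the matrix $\bn\otimes\bn$ from $\Gamma$ to a matrix field $M$ on $\Omega$ \emph{whose columns are gradients}. Then
\begin{equation}\label{Q}
Q_\lambda\bff=M\,R_D(\lambda)\bff+(I-M)\,R_N(\lambda)\bff
\end{equation}
satisfies \eqref{nbc} exactly, with no curvature term, and $(\lambda-\Delta)Q_\lambda=I+O(|\lambda|^{-1/2})$. A Neumann series therefore solves the resolvent problem in $\bW^{2,p}$, for large $\lambda$ and any $p$.

The second observation is that the three spaces in (i) coincide, with equivalent norms, and that $A_p=B_p=C_p$. So there is only one operator to study, together with its restriction to a complement of its kernel.

Several proofs of analyticity on $\Ls p(\Omega)$ are known. In smooth domains one can check that \eqref{nbc} is an elliptic boundary condition and use the general theory of elliptic systems with Agmon's method \cite{Ag}. Miyakawa \cite{Mi} showed in that setting that the vector Laplacian preserves solenoidal fields. Geissert, Heck and Trunk \cite{GHT} obtained an $H^\infty$-calculus in uniform $C^3$ domains. Hobus and Saal \cite{HS} treated uniform $C^{2,1}$ domains by localizing the system, and Kunstmann \cite{Ku} derived Gaussian bounds from their result. In Lipschitz domains, Mitrea and Monniaux \cite{MM} and McIntosh and Monniaux \cite{McM} use off-diagonal estimates, for a range of $p$ governed by the Hodge decompositions.

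The proof in \cite{AAE} relies on \cite{AAE0}, where the system is tested against $|\bu|^{p-2}\overline{\bu}$ and the resulting boundary term is estimated. Existence and regularity come from the stationary $L^p$ theory of Amrouche and Seloula \cite{AS1,AS2}. The operators $B_p$ and $C_p$ are then handled by separate duality arguments.

Formula \eqref{Q} replaces all of these tools. We do not localize the system, flatten the boundary, estimate boundary integrals, or use div-curl inequalities or vector potentials. The only elliptic estimates we quote concern the scalar Laplacian, and they are listed in Section \ref{prelim}.

Some ingredients are classical. In a half-space, \eqref{nbc} splits into one Dirichlet and two Neumann conditions, so that \eqref{Q} with constant $M$ is the exact resolvent. This is the model problem behind localization proofs, and \cite{GHT,HS} are in that sense the closest works. The invariance of solenoidal fields goes back to \cite{Mi}, and we prove it in the usual way, through the Neumann problem for $\dv\bu$ (compare \cite[Section 4.1]{AAE}). The kernel is split off as in \cite{AAE,AAE2}. What appears to be new is the use of gradient columns, which makes the half-space formula global, and the equality of the three realizations.

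\subsection{Existence, uniqueness and maximal regularity of solutions.}
We also obtain the two other principal results of \cite{AAE}, its Theorems 1.2 and 1.3, without using imaginary or fractional powers of the Stokes operator.

\begin{theo}\label{maxreg}
Let $1<p,q<\infty$, $0<T\le\infty$, $\bu_0=\bs0$ and $\bff\in L^q(0,T;\bL^p)$. Problem \eqref{stokes}, \eqref{nbc} has exactly one solution such that $\partial_t\bu\in L^q(0,T;\bL^p)$, $\pi\in L^q(0,T;W^{1,p}/\C)$ and $\bu\in L^q(0,T_0;\bW^{2,p})$ for all finite $T_0\le T$. It satisfies
\[
\int_0^T\Big(\|\partial_t\bu\|_p^q+\|\Delta\bu\|_p^q+\|\pi\|^q_{W^{1,p}/\C}\Big)\,dt\le C(p,q,\Omega)\int_0^T\|\bff\|_p^q\,dt.
\]
\end{theo}

In the next statement $\bh_1,\dots,\bh_J$ is the basis of $\K$ with $\Phi_k(\bh_j)=\delta_{jk}$.

\begin{theo}\label{decay}
Let $1<p\le q<\infty$, $\bff=\bs0$ and $\bu_0\in\Ls p$. Problem \eqref{stokes}, \eqref{nbc} has exactly one solution
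\[
\bu\in C([0,\infty);\Ls p)\cap C((0,\infty);\D(A_p))\cap C^1((0,\infty);\Ls p),
\]
and $\bu\in C^\infty((0,\infty);\D(A_p^\ell))$ for all $\ell$. Put $\bw_0=\sum_j\Phi_j(\bu_0)\bh_j$ and $\gamma=\frac32(\frac1p-\frac1q)$. For integers $m,n\ge0$ with $m+n>0$ there are $C,\mu>0$ such that, for all $t>0$,
\[
\|\bu(t)-\bw_0\|_q+t^{1/2}\|\curl\bu(t)\|_q+t^{m+n}\|\partial_t^m\Delta^n\bu(t)\|_q\le Ce^{-\mu t}t^{-\gamma}\|\bu_0-\bw_0\|_p.
\]
\end{theo}

\subsection{Plan of the paper.}
Section \ref{notations} contains the notation and the classical results we use, and Section \ref{operators} defines the operators. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections \ref{analyticity} and \ref{secflux}. Section \ref{time}, which is not needed for Theorem \ref{main}, proves Theorems \ref{maxreg} and \ref{decay}.

\section{Notations and preliminary results}\label{notations}
\subsection{Functional framework}
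Throughout, $1<p<\infty$ and $1/p+1/p'=1$. Functions are complex valued and defined on $\Omega$, and bold letters denote vector fields. The norms of $L^p$ and $W^{m,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{m,p}$. All our spaces are stable under conjugation, so we may use bilinear pairings, and we put $(\bff,\bg)=\int_\Omega\bff\cdot\bg\,dx$. Let
\begin{align*}
\bs H^p_0(\mathrm{div},\Omega)&=\{\bv\in\bL^p;\ \dv\bv\in L^p,\ \bv\cdot\bn=0\text{ on }\Gamma\},\\
\bs T^p(\Omega)&=\{\bv\in\bs H^p_0(\mathrm{div},\Omega);\ \dv\bv\in W^{1,p}_0\},\\
\Ls p&=\{\bv\in\bs H^p_0(\mathrm{div},\Omega);\ \dv\bv=0\},
\end{align*}
with the norms $\|\bv\|_p+\|\dv\bv\|_p$, $\|\bv\|_p+\|\dv\bv\|_{1,p}$ and $\|\bv\|_p$. Here $\bv\cdot\bn=0$ means that $(\bv,\nabla\chi)=-(\dv\bv,\chi)$ for all $\chi\in W^{1,p'}$. We also set
\begin{gather*}
W^{2,p}_D=W^{2,p}\cap W^{1,p}_0,\qquad W^{2,p}_N=\{v\in W^{2,p};\ \partial_nv=0\text{ on }\Gamma\},\\
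\D_p=\{\bu\in\bW^{2,p};\ \bu\text{ satisfies }\eqref{nbc}\}.
\end{gather*}

If $\bz\in\bW^{1,p}$, $\bz\times\bn=\bs0$ on $\Gamma$, and $\bphi,\curl\bphi\in\bL^{p'}$, integration by parts gives
\begin{equation}\label{curlgreen}
(\curl\bz,\bphi)=(\bz,\curl\bphi).
\end{equation}
Since $-\Delta=\curl\curl-\nabla\dv$, we obtain Green's formula
\begin{equation}\label{green}
-(\Delta\bu,\bphi)=(\curl\bu,\curl\bphi)+(\dv\bu,\dv\bphi)
\end{equation}
for $\bu\in\D_p$ and $\bphi\in\Hd$ with $\curl\bphi\in\bL^{p'}$. In particular,
\begin{equation}\label{sym}
(\Delta\bu,\bphi)=(\bu,\Delta\bphi),\qquad\bu\in\D_p,\ \bphi\in\D_{p'}.
\end{equation}

\subsection{Preliminary results}\label{prelim}
We use the following textbook facts on the scalar Laplacian. The letter $b$ stands for $D$ or $N$.

\begin{prop}\label{scalar}
(i) The map $1-\Delta:W^{2,p}_b\to L^p$ is an isomorphism.

\noindent(ii) (Weak Neumann problem.) Each $\bff\in\bL^p$ has a unique decomposition $\bff=P\bff+\nabla\chi$ with $P\bff\in\Ls p$ and $\chi\in W^{1,p}/\C$. Both terms depend continuously on $\bff$.

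\noindent(iii) If moreover $\bff\cdot\bn=0$ on $\Gamma$ and $\dv\bff\in W^{m,p}$ with $m\in\{0,1\}$, then $\chi\in W^{m+2,p}$, $\Delta\chi=\dv\bff$ and $\partial_n\chi=0$ on $\Gamma$.
\end{prop}

See \cite[Sections 2.4.2 and 2.5.1]{Gr} for (i) and (iii), and \cite{SS} for (ii). By (ii), the pairing $(\cdot,\cdot)$ identifies $\Ls p$ with the dual of $\Ls{p'}$, with equivalent norms.

\begin{prop}\label{scalarres}
For $\re\lambda\ge0$ and $|\lambda|\ge1$, the map $\lambda-\Delta:W^{2,p}_b\to L^p$ has an inverse $R_b(\lambda)$, and $v=R_b(\lambda)g$ satisfies
\begin{equation}\label{scalarest}
|\lambda|\,\|v\|_p+|\lambda|^{1/2}\|v\|_{1,p}+\|v\|_{2,p}\le C(\Omega,p)\|g\|_p.
\end{equation}
\end{prop}

\begin{rmk}
This is the usual resolvent estimate for the heat equation (see \cite[Section 3.1]{Lu}). We recall the classical argument, to show that it needs nothing beyond Proposition \ref{scalar}(i). Let $p\ge2$, $v\in W^{2,p}_b$ and $g=(\lambda-\Delta)v$. Write $\overline v\,\nabla v/|v|=\alpha+i\beta$ where $v\neq0$. Testing with $|v|^{p-2}\overline v$ produces no boundary term and gives
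\[
\lambda\|v\|_p^p+z=(g,|v|^{p-2}\overline v),\qquad z=\int_{\{v\ne0\}}|v|^{p-2}\big((p-1)|\alpha|^2+|\beta|^2+i(p-2)\alpha\cdot\beta\big)\,dx.
\]
Here $|z|\le(p+1)\re z\le(p+1)\|g\|_p\|v\|_p^{p-1}$, so $|\lambda|\|v\|_p\le(p+2)\|g\|_p$. The Fredholm alternative gives invertibility. For $p<2$ the bound on $|\lambda|\|v\|_p$ follows by duality, and invertibility follows as before. Finally $\|v\|_{2,p}\le C\|g+(1-\lambda)v\|_p$ and $\|v\|_{1,p}^2\le C\|v\|_p\|v\|_{2,p}$.
\end{rmk}

From semi-group theory we need the following criterion \cite[Chapter 2]{Lu}.

\begin{prop}\label{gen}
Let $\mathcal A$ be a densely defined operator on a Banach space. Suppose that $\lambda+\mathcal A$ is invertible, with $\|(\lambda+\mathcal A)^{-1}\|\le C/|\lambda|$, whenever $\re\lambda\ge0$ and $\lambda\ne0$. Then $-\mathcal A$ generates a bounded analytic semi-group. If $\mathcal A$ also has a bounded inverse, there is $\mu>0$ such that $\|\mathcal A^je^{-t\mathcal A}\|\le C_jt^{-j}e^{-\mu t}$ for $t>0$ and $j=0,1,\dots$
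\end{prop}

\section{The Stokes operator}\label{operators}
This section recalls the definitions of \cite{AAE}.

\subsection{The Stokes operator on $\Ls p(\Omega)$}
We set
\[
\D(A_p)=\D_p\cap\Ls p,\qquad A_p\bu=-\Delta\bu=\curl\curl\bu.
\]
Taking $\bz=\curl\bu$ and $\bphi=\nabla\chi$ in \eqref{curlgreen} shows that $A_p\bu\in\Ls p$. Thus $A_p=-P\Delta$.

\subsection{The Stokes operator on $[\Hd]'_{\sigma,\tau}$ and $[\Tp]'_{\sigma,\tau}$}
Let $\bV=\Hd$ (the weak case) or $\bV=\Tp$ (the very weak case). The dual $\bV'$ is a space of distributions containing $\bL^p$, and we write $\langle\cdot,\cdot\rangle$ for its pairing with $\bV$. At this regularity, traces are given by Green's formulas, and they extend the usual traces. A trace vanishes when the corresponding boundary term does.

Thus $\bV'_{\sigma,\tau}$, the space of $\bff\in\bV'$ with $\dv\bff=0$ and $\bff\cdot\bn=0$, consists of the $\bff\in\bV'$ such that
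\begin{equation}\label{weaksol}
\langle\bff,\nabla\chi\rangle=0\quad\text{for all }
\begin{cases}
\chi\in W^{2,p'}_N&\text{(weak case)},\\
\chi\in W^{2,p'}_N\cap W^{3,p'}\text{ with }\Delta\chi|_\Gamma=0&\text{(very weak case)}.
\end{cases}
\end{equation}
It carries the norm of $\bV'$.

The operators $B_p$ (weak case) and $C_p$ (very weak case) act in $\bV'_{\sigma,\tau}$ as $-\Delta$. The domain $\D(B_p)$ consists of the $\bu\in\bW^{1,p}\cap\Ls p$ with $\Delta\bu\in\bV'$ and $\curl\bu\times\bn=\bs0$, that is,
\begin{equation}\label{defB}
-\langle\Delta\bu,\bphi\rangle=(\curl\bu,\curl\bphi)\qquad\text{for all }\bphi\in\bW^{1,p'}\cap\Ls{p'}.
\end{equation}
The domain $\D(C_p)$ consists of the $\bu\in\Ls p$ with $\Delta\bu\in\bV'$ and $\curl\bu\times\bn=\bs0$, that is,
\begin{equation}\label{defC}
\langle\Delta\bu,\bphi\rangle=(\bu,\Delta\bphi)\qquad\text{for all }\bphi\in\D_{p'}\text{ with }\dv\bphi|_\Gamma=0.
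\end{equation}

\section{Analyticity results}\label{analyticity}
\subsection{Analyticity on $\Ls p(\Omega)$}
\subsubsection{The boundary conditions}
We first construct the matrix $M$. The tool is mollification at a scale that vanishes on $\Gamma$, a familiar way of lifting traces.

\begin{lemma}\label{lift}
There are real functions $k_1,k_2,k_3\in C^{2,1}(\overline\Omega)$ with $\nabla k_i=n_i\bn$ on $\Gamma$.
\end{lemma}
\begin{proof}
Let $\rho\in C^{2,1}(\R^3)$ be a defining function of $\Omega$, so that $\rho=0$ and $\nabla\rho=|\nabla\rho|\bn\ne\bs0$ on $\Gamma$. Let $a_i\in C^{1,1}(\R^3)$ be equal to $\partial_i\rho/|\nabla\rho|^2$ near $\Gamma$. Fix a real $\eta\in C_c^\infty(\R^3)$ with integral $1$, and put
\[
F_i(x,t)=t\int_{\R^3}a_i(x+ty)\,\eta(y)\,dy,\qquad k_i(x)=F_i(x,\rho(x)).
\]
Differentiating, and then integrating by parts in $y$, we find
\[
\nabla_xF_i=-\int_{\R^3}a_i(x+ty)\nabla\eta(y)\,dy,\qquad
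\partial_tF_i=\int_{\R^3}a_i(x+ty)\big(\eta-\dv(y\eta)\big)(y)\,dy.
\]
Both are $C^{1,1}$ in $(x,t)$, so $k_i\in C^{2,1}(\overline\Omega)$. At $t=0$ they equal $\bs0$ and $a_i(x)$. Hence $\nabla k_i=a_i\nabla\rho=n_i\bn$ on $\Gamma$.
\end{proof}

Define $M\in C^{1,1}(\overline\Omega;\R^{3\times3})$ by $M\bz=\sum_iz_i\nabla k_i$. The next lemma is the key point.

\begin{lemma}\label{key}
If $\bv\in(W^{2,p}_D)^3$ and $\bw\in(W^{2,p}_N)^3$, then $\bu=M\bv+(I-M)\bw$ belongs to $\D_p$. Moreover
\begin{equation}\label{leibniz}
\Delta\bu=M\Delta\bv+(I-M)\Delta\bw+L(\bv-\bw),
\end{equation}
where $L\bz=2\sum_j(\partial_jM)\partial_j\bz+(\Delta M)\bz$ is bounded from $\bW^{1,p}$ to $\bL^p$.
\end{lemma}
\begin{proof}
As $M\in W^{2,\infty}$, the Leibniz rule gives $\bu\in\bW^{2,p}$, formula \eqref{leibniz} and the bound on $L$. On $\Gamma$ we have $\bu=\bw-(\bw\cdot\bn)\bn$, so $\bu\cdot\bn=0$. Let $(\bs e_i)$ be the canonical basis. Since $\nabla k_i$ and $\bs e_i-\nabla k_i$ are curl-free,
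\[
\curl\bu=\sum_i\nabla v_i\times\nabla k_i+\sum_i\nabla w_i\times(\bs e_i-\nabla k_i).
\]
On $\Gamma$, each term of the first sum is a cross product of two normal vectors, so it vanishes. Each term of the second is a cross product of two tangent vectors, so it is normal. Therefore $\curl\bu\times\bn=\bs0$.
\end{proof}

\subsubsection{The resolvent for large $\lambda$}
\begin{prop}\label{large}
There are $\lambda_0\ge1$ and $C$, depending only on $\Omega$ and $p$, such that for $\re\lambda\ge0$, $|\lambda|\ge\lambda_0$ and $\bff\in\bL^p$, the equation $\lambda\bu-\Delta\bu=\bff$ has a unique solution $\bu\in\D_p$, and
\begin{equation}\label{largeest}
|\lambda|\,\|\bu\|_p+\|\bu\|_{2,p}\le C\|\bff\|_p.
\end{equation}
If $\bff\in\Ls p$, then $\bu\in\D(A_p)$.
\end{prop}
\begin{proof}
By Lemma \ref{key}, the operator $Q_\lambda$ of \eqref{Q} maps $\bL^p$ into $\D_p$, and
\[
(\lambda-\Delta)Q_\lambda=I-E_\lambda,\qquad E_\lambda=L\big(R_D(\lambda)-R_N(\lambda)\big).
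\]
By \eqref{scalarest}, the norm of $E_\lambda$ on $\bL^p$ is at most $C|\lambda|^{-1/2}$. Choose $\lambda_0$ so that this is at most $1/2$, for both exponents $p$ and $p'$. Then $\bu=Q_\lambda(I-E_\lambda)^{-1}\bff$ is a solution, and \eqref{largeest} follows from \eqref{scalarest}. By \eqref{sym}, a solution with $\bff=\bs0$ annihilates $(\lambda-\Delta)\D_{p'}=\bL^{p'}$. This proves uniqueness.

If $\bff\in\Ls p$ and $\chi\in W^{2,p'}_N$, formula \eqref{green} with $\bphi=\nabla\chi$ gives
\[
0=(\bff,\nabla\chi)=-(\dv\bu,\lambda\chi-\Delta\chi).
\]
Since $(\lambda-\Delta)W^{2,p'}_N=L^{p'}$, we get $\dv\bu=0$.
\end{proof}

So $\lambda+A_p$ is invertible for these $\lambda$, and its inverse is compact by Rellich's theorem. In particular $A_p$ is closed, and its spectrum consists of eigenvalues of finite multiplicity.

\begin{lemma}\label{adjoint}
Let $\bu,\bg\in\Ls p$ satisfy $(\bu,A_{p'}\bphi)=(\bg,\bphi)$ for all $\bphi\in\D(A_{p'})$. Then $\bu\in\D(A_p)$ and $A_p\bu=\bg$.
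\end{lemma}
\begin{proof}
Let $\bv=(\lambda_0+A_p)^{-1}(\lambda_0\bu+\bg)$. By \eqref{sym}, the field $\bu-\bv\in\Ls p$ annihilates $(\lambda_0+A_{p'})\D(A_{p'})=\Ls{p'}$. Hence $\bu=\bv$.
\end{proof}

The case $\bu=\bs0$ shows that only $\bg=\bs0$ annihilates $\D(A_{p'})$. As $p$ is arbitrary, every $A_p$ is densely defined.

\subsubsection{The kernel and the remaining values of $\lambda$}
Let
\[
\K=\{\bv\in\Ls p;\ \curl\bv=\bs0\}.
\]

\begin{lemma}\label{spectrum}
The eigenvalues of $A_p$ are real and non-negative, and $\ker A_p=\K$. This space is contained in $\bL^\infty$ and does not depend on $p$.
\end{lemma}
\begin{proof}
Let $A_p\bu=\kappa\bu$ with $\bu\ne\bs0$. We claim that $\bu\in\D(A_2)$. This is clear if $p\ge2$. If $p<2$, then $\bu\in\bW^{2,p}\subset\bL^2$. For large $\omega>0$, the field $(\omega+\kappa)(\omega+A_2)^{-1}\bu$ lies in $\D(A_2)\subset\D(A_p)$ and has the same image as $\bu$ under $\omega+A_p$. So it equals $\bu$, which proves the claim.

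Now \eqref{green} with $\bphi=\overline{\bu}$ gives $\kappa\|\bu\|_2^2=\|\curl\bu\|_2^2$. Thus $\kappa\ge0$ and $\ker A_p\subset\K$. Conversely, if $\bv\in\K$, then \eqref{green} gives $(\bv,A_{p'}\bphi)=0$ for all $\bphi\in\D(A_{p'})$, and $\bv\in\ker A_p$ by Lemma \ref{adjoint}. Finally $\K\subset\D(A_2)\subset\bL^\infty$ for every $p$, so $\K$ does not depend on $p$.
\end{proof}

Since $\K$ is a finite dimensional subspace of $\bL^\infty$, the $\bL^2$-orthogonal projection $\Pi$ onto $\K$ is defined and bounded on every $\bL^p$. Therefore
\[
\Ls p=\K\oplus\bX_p,\qquad\bX_p=\{\bff\in\Ls p;\ (\bff,\bv)=0\text{ for all }\bv\in\K\}.
\]
By \eqref{sym}, $A_p$ takes its values in $\bX_p$. So $A_p=0\oplus A^0_p$, where $A_p^0$ is the restriction of $A_p$ to $\D(A_p)\cap\bX_p=(I-\Pi)\D(A_p)$, a dense subspace of $\bX_p$.

\begin{theo}\label{analytic}
The operators $-A_p$ and $-A^0_p$ generate bounded analytic semi-groups on $\Ls p$ and $\bX_p$ respectively, and $A_p^0$ has a bounded inverse.
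\end{theo}
\begin{proof}
The operator $A^0_p$ has compact resolvent, and its eigenvalues are positive by Lemma \ref{spectrum}. Hence $(\lambda+A^0_p)^{-1}$ exists and is continuous on $\{\re\lambda\ge0\}$. It is thus bounded on the compact part $|\lambda|\le\lambda_0$. Together with \eqref{largeest}, this gives
\[
\|(\lambda+A_p^0)^{-1}\|\le\frac{C}{1+|\lambda|},\qquad\re\lambda\ge0.
\]
For $\re\lambda\ge0$ and $\lambda\neq0$ it follows that
\[
(\lambda+A_p)^{-1}=\lambda^{-1}\Pi+(\lambda+A_p^0)^{-1}(I-\Pi)
\]
has norm at most $C/|\lambda|$. Proposition \ref{gen} applies to both operators.
\end{proof}

\subsection{Analyticity on $[\Hd]'_{\sigma,\tau}$ and $[\Tp]'_{\sigma,\tau}$}
No further resolvent estimate is needed.

\begin{prop}\label{same}
We have $[\Hd]'_{\sigma,\tau}=[\Tp]'_{\sigma,\tau}=\Ls p$ with equivalent norms, and $B_p=C_p=A_p$.
\end{prop}
\begin{proof}
Let $\bV$ be either of the two test spaces. Clearly $\Ls p\subset\bV'_{\sigma,\tau}$, with $\|\bff\|_{\bV'}\le\|\bff\|_p$. Also $\Ls{p'}$ is a subspace of $\bV$, on which the norm of $\bV$ is $\|\cdot\|_{p'}$. So for each $\bff\in\bV'$ there is $\bg\in\Ls p$ with
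\begin{equation}\label{represent}
\langle\bff,\bphi\rangle=(\bg,\bphi)\quad\text{for all }\bphi\in\Ls{p'},\qquad\|\bg\|_p\le C\|\bff\|_{\bV'}.
\end{equation}
Suppose that $\bff\in\bV'_{\sigma,\tau}$, and write $\bv\in\bV$ as $P\bv+\nabla\chi$. By Proposition \ref{scalar}(iii), $\chi$ is admissible in \eqref{weaksol}. Hence
\[
\langle\bff,\bv\rangle=\langle\bff,P\bv\rangle=(\bg,P\bv)=(\bg,\bv).
\]
Thus $\bff=\bg$, which proves the statement on the spaces.

By \eqref{green} and \eqref{sym}, $\D(A_p)$ is contained in $\D(B_p)$ and in $\D(C_p)$. Conversely, let $\bu$ belong to one of these two domains, and apply \eqref{represent} to $\bff=-\Delta\bu\in\bV'$. For $\bphi\in\D(A_{p'})$ we have
\[
(\bu,A_{p'}\bphi)=-\langle\Delta\bu,\bphi\rangle=(\bg,\bphi).
\]
The first equality is \eqref{defC} in the very weak case, and follows from \eqref{green} and \eqref{defB} in the weak case. Lemma \ref{adjoint} gives $\bu\in\D(A_p)$. The three operators therefore have the same domain, and each acts as $-\Delta$.
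\end{proof}

Theorem \ref{analytic} and Proposition \ref{same} prove Theorem \ref{main}(i).

\section{Stokes operator with flux boundary conditions}\label{secflux}
The spaces $\bs Y_p$ and $\bs Z_p$ are the annihilators of $\K$ in $[\Hd]'_{\sigma,\tau}$ and $[\Tp]'_{\sigma,\tau}$. The operators $A'_p$, $B'_p$, $C'_p$ act in $\bX_p$, $\bs Y_p$, $\bs Z_p$. They are the restrictions of $A_p$, $B_p$, $C_p$ to the fields satisfying \eqref{flux}.

It only remains to express \eqref{flux} in terms of $\Pi$. We use the classical $L^2$ description of $\K$ under Condition H \cite[Lemma 3.10 and Proposition 3.14]{ABDG}. The space $\K$ has a basis $\bh_1,\dots,\bh_J$ with $\Phi_k(\bh_j)=\delta_{jk}$. In $\Omega^\circ$, $\bh_j$ is the gradient of a function $q_j\in H^1(\Omega^\circ)$ with a constant jump $[q_j]_k$ across each $\Sigma_k$. Green's formula in $\Omega^\circ$ reads
\[
(\bu,\bh_j)=\sum_{k=1}^J[q_j]_k\,\Phi_k(\bu),\qquad\bu\in\Ls2.
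\]
The field $\bu-\sum_j\Phi_j(\bu)\bh_j$ has zero fluxes, so by this formula it is orthogonal to $\K$. In other words,
\begin{equation}\label{Pi}
\Pi\bu=\sum_{j=1}^J\Phi_j(\bu)\,\bh_j,\qquad\bu\in\Ls2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $\D(A_p)\subset\Ls2$, formula \eqref{Pi} shows that $\bu\in\D(A_p)$ satisfies \eqref{flux} if and only if $\bu\in\bX_p$. Thus $A'_p=A^0_p$. By Proposition \ref{same}, $\bs Y_p=\bs Z_p=\bX_p$ with equivalent norms, and $B'_p=C'_p=A'_p$. Theorem \ref{analytic} concludes the proof.
\end{proof}

\section{The time dependent Stokes problem}\label{time}
Write $S(t)=e^{-tA'_p}$. For $q\ge p$ the operator $A'_q$ is a restriction of $A'_p$, so the two semi-groups agree on $\bX_q$. By \eqref{largeest}, Theorem \ref{analytic} and Proposition \ref{gen}, for every $p$,
\begin{equation}\label{expdecay}
\|\bv\|_{2,p}\le C\|A'_p\bv\|_p\quad\text{for }\bv\in\D(A'_p),\qquad\|(A'_p)^jS(t)\|_{\mathcal L(\bX_p)}\le C_jt^{-j}e^{-\mu t}.
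\end{equation}
The constant $\mu>0$ may decrease from line to line.

For a solution in the class of Theorem \ref{maxreg} or \ref{decay}, both $\partial_t\bu$ and $\Delta\bu$ take values in $\Ls p$. Hence \eqref{stokes}, \eqref{nbc} is equivalent to
\begin{equation}\label{cauchy}
\partial_t\bu+A_p\bu=P\bff,\qquad\bu(0)=\bu_0,\qquad\nabla\pi=\bff-P\bff.
\end{equation}
Uniqueness in both theorems follows from Duhamel's formula.

\subsection{The homogeneous problem}
\begin{proof}[Proof of Theorem \ref{decay}]
The solution is $\bu(t)=e^{-tA_p}\bu_0$, and analyticity gives its regularity. The fluxes $\Phi_j$ are continuous on $\Ls p$ \cite[Lemma 3.2]{AS2}, so \eqref{Pi} extends to $\Ls p$ by density. Thus $\bw_0=\Pi\bu_0$ and $\bu(t)-\bw_0=S(t)(\bu_0-\bw_0)$.

If $1<r\le s<\infty$ and $\theta=\frac32(\frac1r-\frac1s)<1$, the Gagliardo--Nirenberg inequality $\|\bv\|_s\le C\|\bv\|_{2,r}^\theta\|\bv\|_r^{1-\theta}$ and \eqref{expdecay} give
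\[
\|S(t)\|_{\mathcal L(\bX_r,\bX_s)}\le Ct^{-\theta}e^{-\mu t}.
\]
Let $1/r$ be the mean of $1/p$ and $1/q$. Both pairs $(p,r)$ and $(r,q)$ have $\theta=\gamma/2<3/4$. Writing $S(t)=S(t/2)S(t/2)$, we get
\[
\|S(t)\|_{\mathcal L(\bX_p,\bX_q)}\le Ct^{-\gamma}e^{-\mu t}.
\]
Splitting $S(t)$ once more and using \eqref{expdecay} in $\bX_q$, we obtain
\[
\|(A'_q)^jS(t)\|_{\mathcal L(\bX_p,\bX_q)}\le C_jt^{-j-\gamma}e^{-\mu t}.
\]
The cases $j=0$ and $j=m+n$ bound the first and third terms in the theorem. For the second, use $\curl\bw_0=\bs0$ and $\|\curl\bv\|_q^2\le C\|\bv\|_q\|A'_q\bv\|_q$.
\end{proof}

\subsection{The inhomogeneous problem}
Here we need one more scalar fact, maximal regularity for the heat equation (see \cite{La}, or the scalar case of \cite[Theorem 8.2]{DHP}). For all large $\omega$ and all $g\in L^q(0,\infty;L^p)$, the problem
\[
\partial_tv+\omega v-\Delta v=g,\qquad v(0)=0,
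\]
has a unique solution $v=\mathcal R_bg$ in $W^{1,q}(0,\infty;L^p)\cap L^q(0,\infty;W^{2,p}_b)$, and $\mathcal R_b$ is bounded into this space.

\begin{proof}[Proof of Theorem \ref{maxreg}]
Extending $\bff$ by zero, we may take $T=\infty$. Put $\bs F=L^q(0,\infty;\bL^p)$.

By Propositions \ref{scalarres} and \ref{gen} and interpolation, the two scalar heat semi-groups have norm at most $Ct^{-1/2}e^{t}$ from $L^p$ to $W^{1,p}$. Duhamel's formula and Young's inequality then show that $\mathcal E=L(\mathcal R_D-\mathcal R_N)$ has norm at most $C(\omega-1)^{-1/2}$ on $\bs F$. Fix $\omega$ so large that this is at most $1/2$, and set
\[
\bz=\big(M\mathcal R_D+(I-M)\mathcal R_N\big)(I-\mathcal E)^{-1}\bff.
\]
By Lemma \ref{key}, $\bz(t)\in\D_p$ for almost every $t$, and
\[
\partial_t\bz+\omega\bz-\Delta\bz=\bff,\qquad\bz(0)=\bs0,\qquad\|\partial_t\bz\|_{\bs F}+\|\bz\|_{L^q(0,\infty;\bW^{2,p})}\le C\|\bff\|_{\bs F}.
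\]

Let $\by=P\bz$. For $\bphi\in\D(A_{p'})$, \eqref{sym} gives $(\by,A_{p'}\bphi)=(\bz,A_{p'}\bphi)=(-P\Delta\bz,\bphi)$. By Lemma \ref{adjoint}, $\by\in L^q(0,\infty;\D(A_p))$ and $A_p\by=-P\Delta\bz$. Thus $\partial_t\by+\omega\by+A_p\by=P\bff$, and
\[
\bu(t)=\by(t)+\omega\int_0^te^{-(t-s)A_p}\by(s)\,ds
\]
solves the Cauchy problem in \eqref{cauchy} with $\bu_0=\bs0$. Since $A_p\by$ takes values in $\bX_p$,
\[
A_p\bu(t)=A_p\by(t)+\omega\int_0^tS(t-s)A_p\by(s)\,ds.
\]
By \eqref{expdecay} and Young's inequality, $\|A_p\bu\|_{\bs F}\le C\|\bff\|_{\bs F}$. The bounds on $\partial_t\bu$ and $\pi$ follow from \eqref{cauchy} and Proposition \ref{scalar}(ii). Finally \eqref{largeest} gives $\|\bu\|_{2,p}\le C(\|\bu\|_p+\|A_p\bu\|_p)$, so $\bu\in L^q(0,T_0;\bW^{2,p})$ for every finite $T_0$.
\end{proof}

\end{document}
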